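\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\im}{im}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Linear rank inequalities on six and seven variables}
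\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dougherty, Freiling, and Zeger found a finite list that generates the linear
rank inequalities on five variables, and asked whether such a list exists for
every number of variables. Sun recently showed that there is none for twenty
or more variables. We settle all the remaining cases: a finite list exists for
six variables, and none exists for seven or more. Both statements hold over
each field and over all fields together. We also prove that every rank vector
of six subspaces occurs in characteristic zero.
\end{abstract}

\section{Introduction}

The \emph{rank vector} of subspaces $V_1,\dots,V_n$ of a finite-dimensional
vector space lists the dimensions of the sums $V_S=\sum_{i\in S}V_i$. A
\emph{linear rank inequality} is a linear inequality valid for all rank
vectors. As in \cite{DFZ}, we write these inequalities in the notation of
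information theory. A comma denotes a sum of subspaces, $H(A)=\dim A$, and
\[
I(A;B|C)=H(A,C)+H(B,C)-H(A,B,C)-H(C)=\dim\frac{A\cap(B+C)}{A\cap C}.
\]
For a nonempty class $\Phi$ of fields, let $\Gamma_n(\Phi)$ be the closed
convex cone generated by the rank vectors of $n$ subspaces over fields in
$\Phi$. Finitely many of the inequalities valid over $\Phi$ imply all the
others exactly when this cone is polyhedral.

On four variables the Shannon inequalities and Ingleton's inequality
\cite{Ingleton} suffice, by Hammer, Romashchenko, Shen, and Vereshchagin
\cite{HRSV}. Dougherty, Freiling, and Zeger \cite{DFZ} completed the list for
five variables with 24 further inequalities. They asked whether the list is
finite for each $n$. For six variables, Dougherty \cite{Dougherty} found more
than a billion irredundant inequalities without completing the list. Sun
\cite{Sun} proved that $\Gamma_n(\Phi)$ is not polyhedral, or even
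semialgebraic, for $n\ge20$. This left $6\le n\le19$ open. We show that the
answer is yes if and only if $n\le6$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a nonempty class of fields.
\begin{itemize}
\item[(a)] The cone $\Gamma_6(\Phi)$ is generated by finitely many rank
vectors. Hence finitely many linear rank inequalities on six variables, with
integer coefficients, imply all the others.
\item[(b)] For $n\ge7$, the cone $\Gamma_n(\Phi)$ is neither polyhedral nor
semialgebraic.
\item[(c)] Every rank vector of six subspaces is a rank vector over some field
of characteristic zero. Moreover $\Gamma_6(\F)\subseteq\Gamma_6(\Q)$ for every
field $\F$, with equality unless the characteristic of $\F$ lies in a fixed
finite set of primes.
\end{itemize}
\end{theorem}

Part (b) is elementary and is proved in Sections~\ref{sec:seven}
and~\ref{sec:infinite}. Parts (a) and (c) occupy
Sections~\ref{sec:method}--\ref{sec:six}. There we show that every rank vector
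of six subspaces comes from one of boundedly many constructions whose
parameters are matrices subject only to lower bounds on ranks. Each such
construction yields a polyhedral cone. The argument proves that a finite list
exists; it does not exhibit one.

\section{New seven-variable inequalities}\label{sec:seven}

The variables are $A_1,A_2,A_3,A_4,X,Y,Z$. Write $A_S=\sum_{i\in S}A_i$ and
$XY=X+Y$, and so on. Let $\cT$ consist of the six vertices of the hexagon
\[
X\subseteq XY\supseteq Y\subseteq YZ\supseteq Z\subseteq XZ\supseteq X .
\]
Let $\Delta$ be the sum of the following nonnegative terms:
\begin{gather}
I(A_p;A_q|T)\ \ (p<q),\quad I(A_1;A_3|A_2,A_4,T),\quad I(A_3;A_4|A_1,A_2,T)
\qquad(T\in\cT);\label{eq:D1}\\
I(A_2;A_3|A_1,A_4,X),\quad I(A_1;A_4|A_2,A_3,Y),\quad I(A_4;Y|A_1,A_3,X);
\label{eq:D2}\\
I(A_i;L|A_S,T)\qquad(S\subseteq\{1,2,3,4\}\setminus\{i\}),\label{eq:D3}
\end{gather}
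where in \eqref{eq:D3} the triple $(i,T,L)$ is one of $(1,Z,X)$, $(1,Z,Y)$,
$(2,Y,X)$, $(4,X,Z)$. Put
\[
\alpha=I(A_2;A_4|A_1,A_3,X),\quad \beta=I(A_2;A_1,A_3,A_4|X),\quad
\gamma=I(A_2;Z|A_1,A_3,Y).
\]

\begin{theorem}\label{thm:ineq}
For each $k\ge1$ there is a constant $\lambda_k$ such that
\begin{equation}\label{eq:ineq}
k\alpha\le\beta+\tbinom k2\gamma+\lambda_k\Delta
\end{equation}
is a linear rank inequality over every field.
\end{theorem}

\begin{proof}
Constants in $O(\Delta)$ depend only on $k$, and $j$ ranges over $0,\dots,k$.
For $T\in\cT$ let
\[
K=K(T)=\Bigl\{x\in\bigoplus_{i=1}^4(A_i+T)/T:\ x_1+x_2+x_3+x_4=0\Bigr\},
\qquad K_i=\{x\in K:x_i=0\}.
\]
If $\{p,q,r,s\}=\{1,2,3,4\}$, then
\[
\dim(K_p\cap K_q)=I(A_r;A_s|T),\qquad
\dim K/(K_p+K_q)=I(A_p;A_q|A_r,A_s,T).
\]
For $U\subseteq K$ put $\Psi(U)=(((U\cap K_4)+K_1)\cap K_3)+K_2$. This operator
is monotone, and it does not increase the codimension of one subspace in
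another. Define
\[
n_j(T)=\dim\frac{\Psi^j(K)+K_4}{K_2+K_4},\qquad
n_j^*(T)=\dim\frac{\Psi^j(K_2+K_3)+K_4}{K_2+K_4}.
\]
An edge $T\subseteq T'=T+L$ of the hexagon gives a natural map
$f\colon K\to K'=K(T')$ with $f(K_i)\subseteq K_i'$. We follow the numbers
$n_j$ once around the hexagon.

\emph{The four edges in \eqref{eq:D3}.} We claim that $n_j$ and $n_j^*$ change
by $O(\Delta)$ along each of them. Take $(p,q)=(3,4)$ if $i\le2$ and
$(p,q)=(1,3)$ if $i=4$. By \eqref{eq:D1}, at both $T$ and $T'$, the space
$K_p+K_q$ has codimension $O(\Delta)$ and every $K_r\cap K_s$ with $r\ne s$
has dimension $O(\Delta)$. The kernel $\kappa$ of $(A_i+T)/T\to(A_i+T')/T'$
has dimension $I(A_i;L|T)\le\Delta$.

Let $r\ne i$. On $K_r\cap\ker f$, the map $x\mapsto x_i$ has kernel in
$K_r\cap K_i$ and image in $\kappa$. So $\dim(K_r\cap\ker f)=O(\Delta)$. If
$f(x+y)=0$ with $x\in K_p$ and $y\in K_q$, then $f(x)\in K_p'\cap K_q'$. It
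follows that $\dim\ker f=O(\Delta)$.

Say that $U\subseteq K$ \emph{matches} $U'\subseteq K'$ if $f(U)$ is a subspace
of $U'$ of codimension $O(\Delta)$. Let $r\neq i$ and
$S=\{1,2,3,4\}\setminus\{i,r\}$. The $i$th components of $K_r'$ and of $f(K_r)$
are the images modulo $T'$ of $A_i\cap(A_S+T')$ and $A_i\cap(A_S+T)$. Hence
\[
\dim K_r'/f(K_r)\le I(A_i;L|A_S,T)+\dim(K_r'\cap K_i'),
\]
and $K_r$ matches $K_r'$. Taking $r=p,q$ shows that $K$ matches $K'$. Since
$f^{-1}(K_i')/K_i$ embeds in $\kappa$, also $K_i$ matches $K_i'$. Because
$\dim\ker f=O(\Delta)$, sums and intersections of matching pairs match, and the
dimensions of matching spaces differ by $O(\Delta)$. This proves the claim.

\emph{The other two edges.} The map $x\mapsto x_2$ embeds $K/(K_2+K_4)$ in
$(A_2+C)/C$, where $C=A_1+A_3+T$. So the kernel of
$K/(K_2+K_4)\to K'/(K_2'+K_4')$ has dimension at most $I(A_2;L|C)$. By symmetry
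it also has dimension at most $I(A_4;L|C)$. Since $f(\Psi(U))\subseteq\Psi(f(U))$,
we get
\[
n_j^*(XY)\ge n_j^*(X)-\Delta,\qquad n_j(YZ)\ge n_j(Y)-\gamma.
\]

\emph{The vertices $X$ and $Y$.} By \eqref{eq:D2}, at $X$ the space $K_2+K_3$
has codimension at most $\Delta$ in $K$. At $Y$ the space
$\Psi(K)=((K_4+K_1)\cap K_3)+K_2$ has codimension at most $\Delta$ in
$K_2+K_3$. Therefore
\[
n_j^*(X)\ge n_j(X)-\Delta,\qquad n_{j+1}(Y)\ge n_j^*(Y)-\Delta.
\]

Combining these estimates, we have up to errors $O(\Delta)$
\[
n_{j+1}(X)=n_{j+1}(YZ)\ge n_{j+1}(Y)-\gamma\ge n_j^*(XY)-\gamma\ge n_j(X)-\gamma.
\]
As $n_0(X)=\alpha$, this gives $n_j(X)\ge\alpha-j\gamma-O(\Delta)$.

Finally put $D_j=\Psi^j(K(X))\supseteq K_2$. Then
\begin{align*}
n_j(X)&=\dim D_j-\dim(K_2+(D_j\cap K_4)),\\
\dim D_{j+1}&\le\dim(D_j\cap K_4)+\dim(K_1\cap K_3)+\dim K_2 .
\end{align*}
So $n_j(X)\le\dim D_j-\dim D_{j+1}+O(\Delta)$. Summing over $j<k$ and using
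$\dim K(X)/K_2=\beta$ gives \eqref{eq:ineq}.
\end{proof}

\section{No finite list suffices on seven variables}\label{sec:infinite}

\begin{proposition}\label{prop:example}
Over every field and for every $m\ge1$, there are seven subspaces with
$\Delta=0$, $\alpha=m$, $\beta=m(m+1)/2$, and $\gamma=1$.
\end{proposition}

\begin{proof}
At first we treat the members of $\cT$ as labels. Let $\Pi_r$ be the space of
polynomials in $x,y$ of degree less than $r$. Define spaces $R_i(T)$ by
\[
(R_1,R_2,R_3,R_4)=
\begin{cases}
(\Pi_m,\ \Pi_m,\ \Pi_{m-1},\ \Pi_m)&\text{for }T=X,XZ,Z,YZ,\\
(x\Pi_m,\ \Pi_{m+1},\ \Pi_m,\ x\Pi_m)&\text{for }T=Y,XY,
\end{cases}
\]
and let
\[
C(T)=\{(xu+v,\ yu+v,\ u,\ v):u\in R_3(T),\ v\in R_4(T)\}\subseteq\bigoplus_iR_i(T).
\]
To each edge we attach maps $R_i(T)\to R_i(T')$. For $X\to XY$ they are
multiplication by $x$. For $Y\to YZ$ they delete the terms of degree $m$ (of
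degree $m-1$ when $i=3$). On the other four edges they are identities. All
these maps carry $C(T)$ into $C(T')$.

Put $A_i=R_i(X)\oplus R_i(Y)\oplus R_i(Z)$. We next choose subspaces
$U_i(T)\subseteq A_i$, increasing along edges, and surjections
$\pi\colon U_i(T)\to R_i(T)$ that commute with the edge maps. Let $t=Z,Y,Z,X$
for $i=1,2,3,4$ respectively, and let $t',t''$ be the other two letters. Both
edge maps out of $R_i(t)$ are onto. Set
\begin{gather*}
U_i(t)=U_i(tt')=U_i(tt'')=A_i,\\
U_i(t')=R_i(t'),\quad U_i(t'')=R_i(t''),\quad U_i(t't'')=R_i(t')\oplus R_i(t'').
\end{gather*}
Let $\pi$ be the identity on $U_i(t')$ and $U_i(t'')$. On $U_i(t)$, let it be
the identity on the summand $R_i(t)$. On the summand $R_i(t')$ let it be a lift
of $R_i(t')\to R_i(tt')$ through $R_i(t)\to R_i(tt')$, and similarly for $t''$.
Commutativity then defines $\pi$ at the three remaining vertices, and it is
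onto there.

Let $W=\bigoplus_iA_i$, and let $N(T)\subseteq\bigoplus_iU_i(T)$ be the
preimage of $C(T)$. These spaces increase along edges. We realize them by
additive secret sharing, as in \cite{BL}. Work in
$W\oplus N(XY)\oplus N(YZ)\oplus N(XZ)$, and write $w^T$ for $w\in N(T)$ placed
in the extra copy of $N(T)$. Define
\begin{align*}
X&=N(X)+\{w^{XY}\}+\{w+w^{XZ}\},\\
Y&=N(Y)+\{w^{YZ}\}+\{w+w^{XY}\},\\
Z&=N(Z)+\{w^{XZ}\}+\{w+w^{YZ}\},
\end{align*}
where $w$ ranges over the appropriate $N(T)$. Then $T\cap W=N(T)$ for all
$T\in\cT$. Hence $A_i\cap T=\ker\pi$, and $K(T)\cong C(T)$ compatibly with
coordinates.

The spaces $K_1,\dots,K_4$ are given by $v=-xu$, $v=-yu$, $u=0$, and $v=0$. They
meet pairwise in $0$, and $K=K_3+K_4=K_1+K_3$ at every vertex. Also $K=K_2+K_3$
at $X$ and $K=K_1+K_4$ at $Y$. So the terms \eqref{eq:D1} and the first two
terms of \eqref{eq:D2} vanish. At $X$ we find $\beta=\dim\Pi_m=m(m+1)/2$ and
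$\alpha=\dim\Pi_m/y\Pi_{m-1}=m$.

Each remaining term, including $\gamma$, has the form $I(A_i;L|A_S,T)$ with
$U_i(T)=U_i(T')=A_i$. Take the vectors of $C(T)$ supported on $S\cup\{i\}$ and
project them to $R_i(T)$. Let $\delta(T)$ be the codimension of this
projection. Its preimage under $\pi$ is $A_i\cap(A_S+T)$, so the term equals
$\delta(T)-\delta(T')$. This is $0$ on the identity edges, which disposes of
\eqref{eq:D3}. Also
\begin{align*}
I(A_4;Y|A_1,A_3,X)&=\dim\Pi_m/y\Pi_{m-1}-\dim x\Pi_m/xy\Pi_{m-1}=0,\\
\gamma&=\dim\Pi_{m+1}/y\Pi_m-\dim\Pi_m/y\Pi_{m-1}=1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Consider the pairs $(\alpha,\beta)$ attained at points of $\Gamma_n(\Phi)$ with
$\Delta=0$ and $\gamma=1$, where these forms are evaluated on the first seven
variables. They form a convex set. It contains every point $(m,m(m+1)/2)$, and
it lies above every line $\beta=k\alpha-\binom k2$. The $k$th line passes
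through the points with $m=k-1$ and $m=k$. So the lower boundary of the set has
a corner at every integer $\alpha\ge2$. If $\Gamma_n(\Phi)$ were semialgebraic,
this boundary would be the graph of a semialgebraic function, by the
Tarski--Seidenberg theorem. Such a function has only finitely many corners.
\end{proof}

\section{Methodology; generic ranks of matrix expressions}\label{sec:method}

Until the proof of Theorem~\ref{thm:main}(a), the field $\F$ is algebraically
closed. A \emph{program} over $\F$ consists of:
\begin{itemize}
\item spaces $W_1,\dots,W_r$ of unspecified dimensions $d=(d_1,\dots,d_r)$;
\item finitely many \emph{variables}, each a linear map between two of these
spaces;
\item finitely many \emph{expressions}, built from variables and scalar
multiples of identity maps by taking block matrices, sums, products, and
inverses;
\item finitely many conditions $\rank R\ge\ell(d)$, where $R$ is an expression
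and $\ell$ is a linear form with integer coefficients.
\end{itemize}
A \emph{solution} is a choice of $d$ and of values of the variables such that
all the inverses exist and all the conditions hold. We then call $d$
\emph{feasible}. For fixed $d$, the solutions form a Zariski-open set. The
\emph{size} of a program is the number of symbols in it, with integers written
in unary and each scalar counted as one symbol.

A program can compute the kernel of an expression $D$ that is required to be
onto. Introduce a new space $K$ and a block row $D'$ of new variables with
target $K$, and invert $\binom D{D'}$. Then $\binom D{D'}^{-1}\binom01$ is an
isomorphism $K\to\ker D$, whose inverse is the restriction of $D'$. Dually, a
program can compute the cokernel of an injection. By removing terms from both
ends of a complex, it can therefore require the complex to be exact outside
degree $0$. It can then compute $H^0$ and the maps induced on $H^0$ by chain
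maps.

We use the theorem on noncommutative rank in the following form
\cite{FR,IQS}. If $\cB$ is a linear space of matrices over an infinite field,
then for some $m\ge1$, and hence for all its multiples,
\begin{equation}\label{eq:nc}
\max\{\rank L:L\in\cB\otimes\mathrm{Mat}_m(\F)\}
=m\min_U(\operatorname{codim}U+\dim\cB U).
\end{equation}
Here $U$ runs over the subspaces of the source. The next lemma is close to
results on general representations of quivers; compare \cite{CB}.

\begin{lemma}\label{lem:program}
For each program there is a rational polyhedral cone $\Omega$ that contains
every feasible vector, and in which every integer point has a feasible positive
multiple. The programs of bounded size, over all fields, give only finitely
many cones $\Omega$.
\end{lemma}

\begin{proof}
Call a block matrix \emph{linear} if its blocks are linear combinations of
variables and identity maps. We first apply the usual linearization of Higman
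and Cohn. Every expression can be written $R=CD^{-1}B$, where $B$ and $C$ are
constant, $D$ is linear, and $D$ is invertible whenever the inverses in $R$
exist. Sums and block matrices are handled with a block diagonal $D$. For a
variable $x$, a product, and an inverse, use
\begin{gather*}
x=\begin{pmatrix}1&0\end{pmatrix}\begin{pmatrix}1&-x\\0&1\end{pmatrix}^{-1}\binom01,
\qquad
R_1R_2=\begin{pmatrix}C_1&0\end{pmatrix}
\begin{pmatrix}D_1&-B_1C_2\\0&D_2\end{pmatrix}^{-1}\binom0{B_2},\\
R^{-1}=-\begin{pmatrix}0&1\end{pmatrix}\begin{pmatrix}D&B\\C&0\end{pmatrix}^{-1}\binom01.
\end{gather*}
When $D$ is invertible, the rank of
$\left(\begin{smallmatrix}D&B\\C&0\end{smallmatrix}\right)$ is $\rank R$ plus
the order of $D$. Invertibility of a matrix says that its rank is at least its
number of rows and at least its number of columns. Working outward from the
innermost inverses, we see that the program is equivalent to finitely many
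conditions $\rank L\ge\ell(d)$ with $L$ linear.

Fix such an $L$. Replace the identity of each $W_a$ by a new variable $y_a$.
This does not change the maximal rank, because for invertible $y_a$ we can
multiply the block rows of type $a$ by $y_a^{-1}$. Now $L$ ranges over a linear
space
\[
\cB=\bigoplus_{a,b}\cB_{ab}\otimes\Hom(W_b,W_a).
\]
Here $\cB_{ab}$ is a space of scalar matrices with source $\F^{s_b}$, and $s_b$
is the number of block columns of type $b$. Given a subspace $U$, let
$U_b\subseteq\F^{s_b}$ be minimal with $U\subseteq\bigoplus_bU_b\otimes W_b$.
Applying rank one maps $W_b\to W_a$ shows that
$\cB U=\bigoplus_a(\sum_b\cB_{ab}U_b)\otimes W_a$. So the minimum in
\eqref{eq:nc} is the least of the numbers
\[
\mu(d)=\sum_b(s_b-\dim U_b)\,d_b+\sum_a\dim\Bigl(\sum_b\cB_{ab}U_b\Bigr)d_a
\]
over all choices of the $U_b$. There are only finitely many such forms $\mu$,
and their coefficients are bounded in terms of the size of the program.

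Let $\Omega$ be defined by $d\ge0$ and all the inequalities
$\mu(d)\ge\ell(d)$. Passing from $\cB$ to $\cB\otimes\mathrm{Mat}_m(\F)$
replaces $d$ by $md$. Maximal ranks are attained on dense open sets, so they
can be attained simultaneously. The lemma now follows from \eqref{eq:nc}.
\end{proof}

\section{Two kinds of three-variable diagram}\label{sec:diagrams}

We will split six variables into two triples. The triple $\{4,5,6\}$ is handled
by a derived category that behaves like that of an elliptic curve. The triple
$\{1,2,3\}$ is handled by a poset with finitely many indecomposable subspace
diagrams.

\subsection*{The cube}

A \emph{cube module} is a commutative diagram of finite-dimensional spaces
$N(T)$, for $T\subseteq\{4,5,6\}$, with maps $N(T)\to N(T')$ for
$T\subseteq T'$. The indecomposable projective $P_T$ is $\F$ on the supersets of
$T$. The indecomposable injective $I_T$ is $\F$ on the subsets of $T$. Let
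$\cD$ be the bounded derived category of cube modules.

By Kussin, Lenzing, and Meltzer \cite[Theorem B and Appendix A]{KLM}, we have
$\cD\simeq D^b(\coh\mathbb X)$, where $\mathbb X$ is the weighted projective
line with weights $(3,3,3)$. We quote the following facts about $\mathbb X$
from \cite{GL,LM1,LM2}.
\begin{itemize}
\item The category $\coh\mathbb X$ is hereditary, and its indecomposable
objects are semistable for the slope $\deg/\rk$. The space $\Hom(G,G'[1])$ is
dual to $\Hom(G',\tau G)$, where $\tau^3\cong\mathrm{id}$.
\item The Grothendieck group is $\Z^8$. The Euler form $\chi$ is positive
semidefinite, and its radical is the rank two group of $\tau$-fixed classes.
The map $(\rk,\deg)$ onto $\Z^2$ is $\tau$-invariant and injective on the
radical.
\item (Riemann--Roch)
$\sum_{k=0}^2\chi(\tau^kG,G')=\rk G\deg G'-\deg G\rk G'$.
\item Autoequivalences induce all of $\mathrm{SL}_2(\Z)$ on $(\rk,\deg)$. The
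canonical tilting bundle has eight summands, of rank $1$ and degree $0$, $1$,
$2$, or $3$. Each receives a nonzero map from the structure sheaf.
\end{itemize}

We restate these facts in terms of phases, as in \cite{Bridgeland}. Let
$\zeta=e^{2\pi i/3}$, and define an additive function on $\cD$ by
$z(N)=\sum_T\zeta^{3-|T|}\dim N(T)$. We have $\tau P_T=I_T[-1]$ and
\[
z(P_T)=e^{i\pi(1-|T|/3)}=-z(I_T).
\]
So $z$ is $\tau$-invariant, and it is the composite of $(\rk,\deg)$ with an
isomorphism $\Z^2\to\Z[\zeta]$. This isomorphism preserves orientation, since
$\sum_k\chi(\tau^kP_{456},P_{45})=1$. Hence each indecomposable $G\in\cD$ has a
\emph{phase} $\ph(G)\in\mathbb R$ such that $z(G)\in\mathbb R_{>0}e^{i\pi\ph(G)}$
and $\ph(G[1])=\ph(G)+1$. The phases of sheaves fill out a dense subset of a
half-open interval of length one and are ordered by slope. We normalize by
$\ph(P_{456})=0$. The phases of a general object are those of its
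indecomposable summands. For indecomposable $G$ and $G'$ we have:
\begin{itemize}
\item[(P1)] If $\Hom(G,G')\ne0$, then $\ph(G)\le\ph(G')\le\ph(G)+1$.
\item[(P2)] If $\ph(G)<\ph(G')<\ph(G)+1$, then $\Hom(\tau^kG,G')\ne0$ for some
$k$.
\item[(P3)] If $\chi(G,G)=0$ and $\ph(G)-\ph(G')\notin\Z$, then
$\chi(G,G')=-\chi(G',G)\ne0$.
\item[(P4)] Every open interval contains all the phases of some tilting object
$\Theta=\bigoplus_{s=1}^8\Theta_s$. The numbers $z(\Theta_s)$ can be chosen
independently of $\F$.
\end{itemize}
Here (P1) follows from semistability and Serre duality, and (P2) and (P3) from
Riemann--Roch. For (P4), take a positively oriented basis $u,v$ of $\Z[\zeta]$
in the given sector. Then move the canonical tilting bundle by an
autoequivalence so that its summands have $z$-values among $u,u+v,u+2v,u+3v$,
and apply an even shift.

A \emph{cut} is a rational number $c\notin\frac16\Z$. It is not a phase,
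because the roots of unity in $\Q(\zeta)$ have order dividing $6$. By (P1), the
objects with phases in $(c,c+1)$ form the heart $\cA_c$ of a bounded
$t$-structure. Its truncation functors select direct summands according to
their phases. We write $\add\Theta$ for the class of finite direct sums of
summands of $\Theta$.

\begin{lemma}\label{lem:phases}
\begin{itemize}
\item[(i)] In an algebraic family of complexes, having all phases in a given
open interval of length at most $1$ is an open condition.
\item[(ii)] Let $c$ be a cut and $c<b<c+1$. Let $\Theta$ be tilting with phases
in $(c,b)$, and let $G$ have phases in $(b,c+1)$. Then $\Hom(\Theta,G[k])=0$
for $k\ne0$, and $G\cong\cone(\Theta^1\to\Theta^0)$ with
$\Theta^0,\Theta^1\in\add\Theta$.
\item[(iii)] In (ii), the cone of a generic map $\Theta^1\to\Theta^0$ has at
most eight distinct phases.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a member with phases in the interval. Choose indecomposables $G_1,G_2$
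of phases $\ph_1<\ph_2<\ph_1+1$ such that $[\ph_2,\ph_1+1]$ lies in the interval
and has the phases of that member in its interior. Consider the condition that
$\Hom(\tau^kG_i,N[l])=0$ for all $i$, all $k$, and all $l\ne0$. It is open, and
it holds for the given member by (P1). By (P2) it forces the phases of $N$ into
$[\ph_2,\ph_1+1]$.

(ii) By (P1), $\Hom(\Theta,G[k])=0$ for $k\ne0$ and $\Hom(G,\Theta[k])=0$ for
$k\ge2$. The algebra $\End\Theta$ has finite global dimension. So $G$
corresponds to a module over it of projective dimension at most one.

(iii) On a dense open set of maps, the cone $G$ has phases in $(b,c+1)$ and
$\dim\End G$ is minimal. Suppose that $G=G'\oplus G''$ and that there is a
nonsplit extension $\tilde G$ of $G'$ by $G''$. By the horseshoe lemma,
$\tilde G$ is also the cone of a map $\Theta^1\to\Theta^0$. The long exact
sequences give $\dim\End\tilde G<\dim\End G$, because the identity of $G''$ does
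not extend to $\tilde G$. This contradicts minimality, so there are no
extensions between different summands of $G$.

Take indecomposable summands $G_1,\dots,G_r$ with strictly increasing phases.
Then $\chi(G_k,G_l)=0$ for $k>l$. If $r\ge2$, then (P3) gives
$\chi(G_k,G_k)\ne0$ for all $k$. So the classes of the $G_k$ are linearly
independent, and $r\le8$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $N$ be an indecomposable cube module with $N(T)\ne0$ for some $|T|\le1$. If
$N$ is not one of $I_\emptyset,I_4,I_5,I_6$, then $2/3\le\ph(N)<8/5$.
\end{lemma}

\begin{proof}
Since $P_{456}\subseteq P_T$, we have $\ph(P_T)=1-|T|/3$. Thus $N(T)\ne0$ implies
$1-|T|/3\le\ph(N)\le2-|T|/3$. This gives the lower bound. It also gives the
upper bound if $N(T)\ne0$ for some $|T|\ge2$. Otherwise $N$ is a representation
of a quiver of type $D_4$. By Gabriel's theorem, $z(N)$ is then one of
$\zeta^2$, $1+2\zeta^2$, $1+3\zeta^2$, $2+3\zeta^2$. The corresponding phases
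are $4/3$, $3/2$, $1.43\ldots$, and $1.56\ldots$.
\end{proof}

\subsection*{The poset}

Let $\cP$ be the twelve-element poset with the layers
\[
\emptyset;\qquad 1{\wedge}2{\wedge}3;\qquad
1{\wedge}2,\ 1{\wedge}3,\ 2{\wedge}3;\qquad 1,\ 2,\ 3;\qquad
12,\ 13,\ 23;\qquad 123.
\]
It is ordered as the corresponding intersections and sums of three subspaces.
Call the three layers of size three \emph{levels}. For $a$ in one of the first
two levels, let $a'$ be the unique element of the next level that is not above
$a$. A \emph{subspace diagram} in an $\F$-linear abelian category is a functor
$N$ on $\cP$ for which every $N(p)\to N(123)$ is monic.

Let $E(p,q,\dots)$ be the diagram of vector spaces that is $\F$ on the up-set
generated by $p,q,\dots$, and $0$ elsewhere. For a level $\{a,b,c\}$, let
$E^*(a,b,c)$ consist of three distinct lines in $\F^2$ at $a,b,c$, with $\F^2$
on all higher layers and $0$ on lower ones. We list $E_1,\dots,E_{33}$ as
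follows. Begin with $E(\emptyset)$ and $E(1{\wedge}2{\wedge}3)$. Then, for each
level from the bottom up, take
\[
E(a,b,c);\ \ E(a,b),E(a,c),E(b,c);\ \ E^*(a,b,c);\ \ E(a,a'),E(b,b'),E(c,c');\ \
E(a),E(b),E(c),
\]
omitting the fourth group on the last level. End with $E(123)$.

For a subspace diagram $N$, let $\Hom(E_i,N)$ be the object of the abelian
category given by
\begin{align*}
\Hom(E(p,q,\dots),N)&=N(p)\cap N(q)\cap\cdots,\\
\Hom(E^*(a,b,c),N)&=\ker\bigl(N(a)\oplus N(b)\oplus N(c)\to N(123)\bigr).
\end{align*}
That $\cP$ has finite type is a case of Kleiner's theorem \cite{Kleiner}. We
need the following explicit version.

\begin{lemma}\label{lem:poset}
\begin{itemize}
\item[(i)] We have $\End E_i=\F$, $\Hom(E_i,E_j)=0$ for $i<j$, and
$\Ext^1(E_j,E_i)=0$ for $i\le j$.
\item[(ii)] Let $N$ be a subspace diagram with $\Hom(E_l,N)=0$ for $l<i$. Then
$E_i\otimes\Hom(E_i,N)\to N$ is monic. Its cokernel $N'$ is a subspace diagram
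with $\Hom(E_l,N')=0$ for $l\le i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The statements about $\Hom$ are read off from the formulas above. The
diagrams $E(p)$ are projective. For any other $E_j$, let $\Sigma$ be the kernel
of its projective cover $\bigoplus_pE(p)\to E_j$. Put $E=E_i$. A map
$\Sigma\to E$ is determined by its value at $123$. So it suffices that the map
from $\bigoplus_p\Hom(E(p),E)$ to $\Hom(\Sigma(123),E(123))$ be onto.

For $E_j=E(p,q)$ or $E^*(a,b,c)$, this says that the values of $E$ at the
generators span $E(123)$. For $E_j=E(a,b,c)$, it holds if two of the values of
$E$ at $a,b,c$ equal $E(123)$. If $E$ precedes all the diagrams of this level,
then at least two of its values on the level equal $E(123)$. If $E$ belongs to
this level, then its three values span $E(123)$. If it is in one of the first
two groups, then any two of them do. Since $a'$ lies above $b$ and $c$, this
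covers all cases with $i\le j$.

(ii) The first two steps and the last are clear. On a level $\{a,b,c\}$, the
hypothesis says in particular that $N$ vanishes on all lower layers. Let
$D\subseteq N(123)$ be the image of the evaluation map at $123$. We check that
$D\cap N(p)$ is the image at $p$, and that passing to $N/D$ preserves what has
already been arranged.

For $E(a,b,c)$, the object $D=N(a)\cap N(b)\cap N(c)$ lies in all remaining
$N(p)$. For $E(a,b)$, the object $D=N(a)\cap N(b)$ meets $N(c)$ in $0$ and lies
in the other remaining $N(p)$. By the modular law, factoring it out does not
change the other two pairwise intersections.

For $E^*(a,b,c)$, the pairwise intersections are now $0$. So $\Hom(E_i,N)$
projects isomorphically onto $D_a=N(a)\cap(N(b)+N(c))$, and likewise onto $D_b$
and $D_c$. The object $D$ is the direct sum of any two of these. It meets
$N(a)$ in $D_a$, and it lies in $N(p)$ for all $p$ in higher layers. In the
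quotient, $N(a),N(b),N(c)$ are independent.

For $E(a,a')$, the object $D=N(a)\cap N(a')$ meets $N(b)$ and $N(c)$ in $0$. For
$E(a)$, the object $D=N(a)$ meets $N(b)$, $N(c)$, and $N(a')$ in $0$. In both
cases $D$ lies in the other remaining $N(p)$. Since $D\subseteq N(a)$,
independence persists in the quotient. Since $D\subseteq N(b')\cap N(c')$, so do
the conditions $N(b)\cap N(b')=0$ and $N(c)\cap N(c')=0$.
\end{proof}

\subsection*{The product}

Let $\cD_\cP$ be the bounded derived category of commutative diagrams of
finite-dimensional spaces $N(p,T)$, with $p\in\cP$ and $T\subseteq\{4,5,6\}$. An
object $N$ has values $N(p)\in\cD$. The functor $E\boxtimes-\colon\cD\to\cD_\cP$
has the right adjoint $\RHom_\cP(E,-)$, and
\begin{equation}\label{eq:kunneth}
\Hom(E\boxtimes G,E'\boxtimes G'[k])=\bigoplus_l\Ext^l(E,E')\otimes\Hom(G,G'[k-l]).
\end{equation}

Let $c$ be a cut. Suppose that every $N(p)$ and every $\cone(N(p)\to N(123))$
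lies in $\cA_c$. Then $N$ defines a subspace diagram in $\cA_c$. Using a
projective resolution of $E_i$, we see that $\RHom_\cP(E_i,N)$ is the direct sum
of $\Hom(E_i,N)\in\cA_c$ and an object with phases less than $c$. Put
$N^{(1)}=N$. Let $G_i$ be the part of $\RHom_\cP(E_i,N^{(i)})$ with phases
greater than $c$, and put
\[
N^{(i+1)}=\cone(E_i\boxtimes G_i\to N^{(i)}).
\]
By Lemma~\ref{lem:poset}(ii), each $N^{(i)}$ is again a subspace diagram in
$\cA_c$, and $N^{(34)}=0$. We call $G_1,\dots,G_{33}\in\cA_c$ the \emph{factors
of $N$ at $c$}. Conversely, suppose that $N$ is an iterated extension of objects
$E_i\boxtimes G_i$ in this order, with $G_i\in\cA_c$. Then the $G_i$ are its
factors at $c$, because $\End E_i=\F$ and $\Hom(E_i,E_j)=0$ for $i<j$.

\begin{lemma}\label{lem:cone}
Suppose that the factors of $N$ at $c$ have phases in $(b,c+1)$, and that
$\Theta$ is tilting with phases in $(c,b)$. Then $N$ is the cone of a map
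\begin{equation}\label{eq:f}
f\colon\bigoplus_iE_i\boxtimes\Theta_i^1\longrightarrow\bigoplus_iE_i\boxtimes\Theta_i^0,
\qquad\Theta_i^0,\Theta_i^1\in\add\Theta.
\end{equation}
Every map \eqref{eq:f} is triangular, with diagonal entries $1\boxtimes f_i$, and
its cone is an iterated extension of the objects $E_i\boxtimes\cone(f_i)$. For
the map that gives $N$, we may take $\cone(f_i)=G_i$.
\end{lemma}

\begin{proof}
Triangularity follows from \eqref{eq:kunneth} and Lemma~\ref{lem:poset}(i).
Write $G_i=\cone(f_i)$ by Lemma~\ref{lem:phases}(ii). For $j\ge i$, the same
results give
\[
\Hom(E_j\boxtimes\Theta,E_i\boxtimes G_i[1])=0
=\Hom(E_j\boxtimes\Theta,E_i\boxtimes\Theta[1]).
\]
Suppose by descending induction that $N^{(i+1)}=\cone(f'\colon C^1\to C^0)$,
where $C^0$ and $C^1$ involve only indices $j>i$. By the first vanishing, the
connecting map $N^{(i+1)}\to E_i\boxtimes G_i[1]$ is zero on $C^0$. So it comes
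from a map $C^1\to E_i\boxtimes G_i$. By the second vanishing, this map lifts to
$g\colon C^1\to E_i\boxtimes\Theta_i^0$. Then $N^{(i)}$ is the cone of
$\left(\begin{smallmatrix}1\boxtimes f_i&\pm g\\0&f'\end{smallmatrix}\right)$.
\end{proof}

\section{Six-variable inequalities}\label{sec:six}

Fix subspaces $V_1,\dots,V_6$ with rank vector $h$. In this section $S$ is a
subset of $\{1,2,3\}$, viewed as an element of $\cP$. The letter $T$ denotes a
subset of $\{4,5,6\}$, and $t$ an element of that set.

\subsection*{Enlarging the diagram}

For $|T|\le1$, put $M(S,T)=V_S+V_T$, and define $M(i{\wedge}j,T)$ and
$M(1{\wedge}2{\wedge}3,T)$ as the indicated intersections of the spaces
$M(i,T)$. For $|T|\ge2$, put $M(p,T)=\sum_{t\in T}M(p,t)$. The spaces $M(p,T)$
increase in both arguments, and $M(S,T)=V_{S\cup T}$ always.

Let $\cP^\circ$ consist of the eight elements in the lowest four layers of
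$\cP$. For $q\in\cP^\circ$ and $|T|\le1$, choose a complement $C_{q,T}$ of
$\sum_{p<q}M(p,T)$ in $M(q,T)$. Let $c_{q,T}$ be its dimension. Counting
dimensions gives
\begin{equation}\label{eq:free}
M(p,T)=\bigoplus_{q\in\cP^\circ,\ q\le p}C_{q,T}\qquad(p\ne123,\ |T|\le1).
\end{equation}

Consider the cube modules $Q(p)=M(123)/M(p)$. Let $Q^+(p)$ be the sum of all
submodules of $Q(p)$ isomorphic to one of $I_\emptyset,I_4,I_5,I_6$. These four
modules are injective, and their nonzero quotients are again among them. Hence
$Q^+(p)$ is a direct sum of such modules, and it is a summand of $Q(p)$ whose
complement has no such summand. It is also functorial in $p$. Let
$\tilde M(p)\subseteq M(123)$ be the preimage of $Q^+(p)$. Then $\tilde M$ is a
diagram in $\cD_\cP$, and
\begin{equation}\label{eq:same}
\tilde M(p,T)=M(p,T)\qquad\text{if }|T|\ge2\text{ or }p=123.
\end{equation}

The cube modules $\tilde M(p)$ and $M(123)/\tilde M(p)$ are generated at the
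vertices with $|T|\le1$. Neither has a summand $I_\emptyset$ or $I_t$; for the
first, this is because all its maps are injective. Call $N\in\cD_\cP$
\emph{admissible} if every $N(p)$ and every $\cone(N(p)\to N(123))$ has its
phases in $(13/20,\,8/5)$. By Lemma~\ref{lem:window}, $\tilde M$ is admissible.
An admissible object has factors at every rational point of
\[
J=[3/5,\,13/20],
\]
and all these points are cuts.

\subsection*{Recovering the rank vector}

Let $N$ be any commutative diagram of spaces $N(p,T)$, and let $c_{q,T}$ be any
nonnegative integers. Suppose we have maps $u_{q,T}\colon\F^{c_{q,T}}\to N(q,T)$
for $q\in\cP^\circ$ and $|T|\le1$. Let $Y(p,t)\subseteq N(p,t)$ be the sum of the
images of the $u_{q,t}$ with $q\le p$. Define six subspaces of $N(123,456)$ by
taking images there:
\[
V_i'=\sum_{q\le i}\im u_{q,\emptyset}\quad(i=1,2,3),\qquad
V_t'=\im u_{\emptyset,t}\quad(t=4,5,6).
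\]
Put
\[
\ell_{S\cup T}=
\begin{cases}
\sum_{q\le S}c_{q,T}&\text{if }S\ne123\text{ and }|T|\le1,\\
\dim N(S,T)&\text{otherwise.}
\end{cases}
\]
We consider two conditions.
\begin{itemize}
\item[(R1)] For each $q\in\cP^\circ$, the map
$N(q,\emptyset)\to\bigoplus_tN(q,t)/Y(q,t)$ is onto, and its kernel contains
$\im u_{q,\emptyset}$.
\item[(R2)] $\dim V'_{S\cup T}\ge\ell_{S\cup T}$ for all $S$ and $T$.
\end{itemize}

\begin{lemma}\label{lem:recover}
If (R1) and (R2) hold, then $V_1',\dots,V_6'$ have rank vector $\ell$. For
$N=\tilde M$ and the inclusions of the spaces $C_{q,T}$, both conditions hold and
$\ell=h$.
\end{lemma}

\begin{proof}
The space $V'_{S\cup T}$ lies in the image of $N(S,T)$. The space $V'_S$ is
spanned by images of maps $u_{q,\emptyset}$ with $q\le S$. By (R1),
$V'_S+V'_t$ lies in the image of $Y(S,t)$. So $\dim V'_{S\cup T}\le\ell_{S\cup T}$
in every case.

For $\tilde M$ we have $V_i'=V_i$ for all $i$, and $\ell=h$ by \eqref{eq:free}
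and \eqref{eq:same}. Also $Y(q,t)=M(q,t)$. The map in (R1) is therefore the
composite
\[
\tilde M(q,\emptyset)\to Q^+(q)(\emptyset)\to\bigoplus_tQ^+(q)(t).
\]
It kills $M(q,\emptyset)$. It is onto, because the second map is onto for each of
$I_\emptyset,I_4,I_5,I_6$.
\end{proof}

Call $N\in\cD_\cP$ \emph{good} if it is concentrated in degree $0$ and satisfies
(R1) and (R2) for some maps $u_{q,T}$ with $\ell=h$.

To a tilting object $\Theta$ we now attach a program, which does not depend on
$h$. Represent each $\Theta_s$ by a minimal complex of projective cube modules.
By \eqref{eq:kunneth},
\[
\Hom(E_j\boxtimes\Theta_s,E_i\boxtimes\Theta_{s'})
=\Hom(E_j,E_i)\otimes\Hom(\Theta_s,\Theta_{s'}).
\]
Fix bases of these spaces, represented by chain maps. The program has four
steps.
\begin{enumerate}
\item Take a space for each multiplicity of an $E_i\boxtimes\Theta_s$ on either
side of \eqref{eq:f}, and a variable for each basis element. This describes all
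maps $f$. Require $\cone(f)$ to be exact outside degree $0$, and compute
$N=H^0(\cone f)$.
\item Take spaces $\F^{c_{q,T}}$ and variables $u_{q,t}$.
\item For each $q\in\cP^\circ$, require the map
\[
N(q,\emptyset)\oplus\bigoplus_t\bigoplus_{q'\le q}\F^{c_{q',t}}\to\bigoplus_tN(q,t),
\qquad(x,y)\mapsto\Bigl(x-\sum_{q'\le q}u_{q',t}\,y_{q',t}\Bigr)_t,
\]
to be onto, and compute its kernel. Take a variable from $\F^{c_{q,\emptyset}}$
to this kernel, and let $u_{q,\emptyset}$ be its first component. This gives
exactly the maps that satisfy (R1).
\item Impose (R2).
\end{enumerate}
The vector $\ell=\ell(d)$ is a linear function of the dimensions in the program.
By Lemma~\ref{lem:recover}, $\ell(d)$ is a rank vector for every feasible $d$. If
$\cone(f)$ is good, then $f$ extends to a solution with $\ell(d)=h$. Since the
solutions for fixed $d$ form an open set, the cone of a generic map \eqref{eq:f}
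is then good as well.

\subsection*{Bounding the program}

Lemma~\ref{lem:cone} applies to $\tilde M$ for a suitable $\Theta$. But the
factors of $\tilde M$ at $c$ may have phases arbitrarily close to $c$, and then
$\Theta$ must be large. We avoid this by moving both the object and the cut. For
$k\ge0$, divide $J$ into $9^k$ equal closed intervals, said to be of
\emph{generation $k$}.

\begin{lemma}\label{lem:gap}
For $0\le k\le33$ there are a good admissible $N$ and an interval $[a,b]$ of
generation $k$ such that the first $k$ factors of $N$ at $a$ have phases in
$(b,a+1)$.
\end{lemma}

\begin{proof}
For $k=0$ take $\tilde M$. Suppose that $N$ and $[a,b]$ work for some $k<33$.
Choose $\epsilon>0$ such that all factors of $N$ at $a$ have phases in
$(a+\epsilon,a+1)$. Choose $\Theta$ with phases in $(a,a+\epsilon)$, and write
$N=\cone(f)$ by Lemma~\ref{lem:cone}.

Replace $f$ by a generic map. The new $N$ is still good. By
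Lemma~\ref{lem:phases}(i) it is still admissible. The objects $G_i=\cone(f_i)$
still lie in $\cA_a$, so they are its factors at $a$, and those with $i\le k$
still have phases in $(b,a+1)$. By Lemma~\ref{lem:phases}(iii), $G_{k+1}$ now has
at most eight phases. No phase is a cut, so one of the nine intervals
$[a',b']\subseteq[a,b]$ of generation $k+1$ contains none of them.

We compute the factors of $N$ at $a'$. The object $\RHom_\cP(E_i,N^{(i)})$ is the
direct sum of $G_i$ and an object with phases less than $a$. For $i\le k$, the
phases of $G_i$ exceed $b\ge b'$. By induction on $i$, the objects $G_i$ and
$N^{(i+1)}$ are the same for the cuts $a$ and $a'$. The next factor at $a'$
consists of the summands of $G_{k+1}$ with phases greater than $a'$, hence
greater than $b'$. So the first $k+1$ factors at $a'$ have phases in
$(b',a'+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
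First let $\F$ be algebraically closed. For each interval $[a,b]$ of generation
$33$, choose $\Theta$ with phases in $(a,b)$ as in (P4), and form its program.

These programs have size bounded independently of $\F$. Indeed,
$\chi(\Theta_s,\Theta_s)=1$, the value $z(\Theta_s)$ is independent of $\F$, and
$\chi$ is positive definite on the kernel of $z$. This leaves finitely many
possibilities for the class of $\Theta_s$ in $\Z^8$. A simple cube module
$\Sigma$ has its phase in $\frac13\Z\cap[0,2]$, and $J$ contains no multiple of
$\frac13$. By (P1), $\Hom(\Theta_s,\Sigma[k])$ is therefore nonzero for at most
one $k$, which is bounded, and it then has dimension $|\chi(\Theta_s,\Sigma)|$.
These dimensions are the multiplicities in the minimal projective complex of
$\Theta_s$. So that complex, and hence the program, has bounded size.

By Lemmas~\ref{lem:gap} and~\ref{lem:cone}, every rank vector $h$ over $\F$ is
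$\ell(d)$ for a feasible vector $d$ of one of these programs. So $h$ lies in the
corresponding cone $\ell(\Omega)$, with $\Omega$ as in Lemma~\ref{lem:program}.
Conversely, by Lemmas~\ref{lem:program} and~\ref{lem:recover}, each cone
$\ell(\Omega)$ is generated by finitely many rank vectors over $\F$. By
Lemma~\ref{lem:program} and the bound on size, only finitely many different cones
$\ell(\Omega)$ occur as $\F$ varies.

Now let $\F$ be arbitrary. Extending scalars preserves rank vectors. An
arrangement over $\overline\F$ is defined over a finite extension of $\F$, and
restricting scalars multiplies its rank vector by the degree. So the rank vectors
over $\F$ and over $\overline\F$ agree up to positive multiples. Hence
$\Gamma_6(\Phi)$ is the sum of finitely many cones $\ell(\Omega)$, each generated
by finitely many rank vectors over a field in $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
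Let $h$ be a rank vector over an algebraically closed field $\F$ of
characteristic $p$. Take a solution with $\ell(d)=h$ of one of the programs
above. Let $\mathcal W$ be the ring of Witt vectors of $\F$. The $E_i$ and bases
of the spaces $\Hom(E_j,E_i)$ are defined over $\Z$.

The complexes $\Theta_s$ and the chosen chain maps between them lift to
$\mathcal W$, one power of $p$ at a time, as in \cite{Rickard}. Indeed, the
obstructions lie in $\Hom(\Theta,\Theta[2])$ and $\Hom(\Theta,\Theta[1])$, which
vanish. Lift the values of the variables arbitrarily. Invertible matrices remain
invertible, and ranks do not decrease. So over the fraction field of
$\mathcal W$ we obtain a diagram satisfying (R1) and (R2) with $\ell=h$. The
first assertion of Lemma~\ref{lem:recover} holds over any field, so $h$ is a rank
vector in characteristic zero.

By the Nullstellensatz, a rank vector in characteristic zero occurs over
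$\overline\Q$. Thus $\Gamma_6(\F)\subseteq\Gamma_6(\Q)$ for every field $\F$, with
equality in characteristic zero. Finally, $\Gamma_6(\Q)$ is generated by the rank
vectors of finitely many arrangements over $\Q$. These keep their ranks modulo
all but finitely many primes.
\end{proof}

\section{Related work and open questions}

Mat\'u\v s \cite{Matus} showed that no finite list of information inequalities
suffices on four variables. The closest work to Theorem~\ref{thm:main}(b) is that
of Sun \cite{Sun}, who first proved such a statement for ranks and first showed
that the cone need not be semialgebraic. Sun encodes two matrices satisfying
$MT=T^2M$, together with two subspaces, by twenty subspaces. Our proof has the
same general plan: a sequence of inequalities with a common penalty term, and
examples on which the penalty vanishes. The configuration and the inequalities
are different. For six variables we know of no earlier finiteness result. Our
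argument does not extend to seven variables because the analogue of $\cP$ for
four subspaces has infinitely many indecomposable subspace diagrams.

The second question of \cite{DFZ}, whether every linear rank inequality follows
from common informations, was answered negatively by B\'erczi et al.\
\cite{BGILPS}. We leave the following questions open.

1) Is the finite set of primes in Theorem~\ref{thm:main}(c) empty? The
characteristic matters from seven variables on, and the case of six variables is
recorded as open in \cite{Khazaei}. Part (c) shows that an inequality on six
variables valid in characteristic zero is valid in every characteristic. We have
not proved the converse.

2) How large is the complete list on six variables, and do all its members follow
from common informations? The bound implicit in our proof is far too large to be
used in a computation.

\end{document}
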